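\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the Sun--Davis congruence modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07, 11B73}

\begin{abstract}
Let $p$ be a prime, let $\alpha,n\ge0$ and $r$ be integers, and let
$f(x)\in\Z_p[x]$. Sun and Davis proved that
\[
p^{\deg f}\sum_{k\equiv r\,(\mathrm{mod}\ p^\alpha)}(-1)^k\binom nk
f\Big(\frac{k-r}{p^\alpha}\Big)\equiv0
\pmod{p^{\,\sum_{i\ge\alpha}\lfloor n/p^i\rfloor+\tau}},
\]
where $\tau$ counts certain carries in base $p$. We give a direct proof, carry
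term included, which needs no induction, roots of unity or $q$-analogues. Along
one residue class, the signed coefficients $(-1)^k\binom nk$ are a constant
multiple of $(-1)^j\binom mjW(pj)$, where $W$ is a power series over $\Z_p$. The
congruence then follows from Euler's formula for the $m$th difference of a power.
The same factorization gives the Lucas-type congruence of Sun and Davis.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a theorem of Z.~W. Sun and
D.~M. Davis on alternating binomial sums over a residue class modulo a prime
power. We first recall where the theorem comes from.

Throughout, $p$ is a prime, $\Z_p$ is the ring of $p$-adic integers, and $\ord_p$
is the $p$-adic order, with $\ord_p(0)=+\infty$. We write $\N=\{0,1,2,\ldots\}$.

For $\alpha\ge1$, $n\in\N$ and $r\in\Z$, the estimate
\[
\ord_p\bigg(\sum_{k\equiv r\,(\mathrm{mod}\ p^\alpha)}(-1)^k\binom nk\bigg)
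\ge\bigg\lfloor\frac{n-p^{\alpha-1}}{p^{\alpha-1}(p-1)}\bigg\rfloor
\]
was found by A. Fleck in 1913 for $\alpha=1$ (see \cite[p.~274]{D}), and by
C.~S. Weisman \cite{We} in 1977 in general. D. Wan \cite{W} and Sun \cite{S06}
extended it to sums with a polynomial weight. Their bounds become trivial when the
weight has large degree. A bound independent of the degree was obtained by Davis
and Sun \cite{DS} in their work on homotopy exponents of $\mathrm{SU}(n)$, and
this led to the theorem considered here.

Its statement requires a little notation. For $a\in\Z$ and real $m>0$, put
$\{a\}_m=a-m\lfloor a/m\rfloor$; in particular $\{a\}_{1/p}=0$. For $a,b\in\N$,
let $\tau_p(a,b)$ count the carries in the base $p$ addition of $a$ and $b$. We
take $0^0=1$, and $\binom nk=0$ unless $0\le k\le n$. We shall use Legendre's
formula $\ord_p(n!)=\sum_{i\ge1}\lfloor n/p^i\rfloor$.

The following is the main theorem of \cite{SD}.

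\begin{theorem}[Sun and Davis {\cite[Theorem 1.1]{SD}}]\label{main}
Let $\alpha,n\in\N$, $r\in\Z$ and $0\ne f(x)\in\Z_p[x]$. Then
\begin{equation}\label{bound}
\begin{aligned}
&\ord_p\bigg(\sum_{k\equiv r\,(\mathrm{mod}\ p^\alpha)}(-1)^k\binom nk
f\Big(\frac{k-r}{p^\alpha}\Big)\bigg)\\
&\qquad\ge\sum_{i\ge\alpha}\Big\lfloor\frac n{p^i}\Big\rfloor-\deg f
+\tau_p\big(\{r\}_{p^{\alpha-1}},\{n-r\}_{p^{\alpha-1}}\big).
\end{aligned}
\end{equation}
\end{theorem}

By Legendre's formula, the sum over $i$ equals
$\ord_p(\lfloor n/p^{\alpha-1}\rfloor!)$.

\begin{remark}
The proof in \cite{SD} starts from Weisman's theorem. It uses two recurrences, a
convolution identity and two inductions, the second of which supplies the carry
term. The simplest earlier proof that we know is due to H. Pan \cite{P}, who
proves a $q$-analogue and then sets $q=1$. He treats constant weights by the
$q$-binomial theorem and roots of unity, and proceeds by induction on the degree
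while tracking cyclotomic factors. He obtains the carry term separately, from the
cyclotomic factorization of the Gaussian coefficients.
\end{remark}

Our proof rests on one identity. If the indices $k\in[0,n]$ in \eqref{bound} are
$a,\,a+p^\alpha,\ldots,a+mp^\alpha$, then
\[
(-1)^k\binom nk=(-1)^a\binom na\cdot(-1)^j\binom mjW(pj)
\qquad\text{for }k=a+jp^\alpha,
\]
with $W(x)\in\Z_p[[x]]$ independent of $j$. So the sum in \eqref{bound}, multiplied
by $p^{\deg f}$, is $\pm\binom na$ times an ordinary $m$th difference of a power
series in $pj$. It is therefore divisible by $\binom nap^mm!$, and this is exactly
the assertion of Theorem~\ref{main}.

\begin{remark}
The ingredients are classical. Sorting linear factors by residue class modulo
$p^\alpha$ is familiar from Amice's theory of $p$-adic interpolation \cite{A}.
Quotients of binomial coefficients are written as products of $p$-adic units in
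\cite[Lemma 3.2]{SD}, and in \cite[Section 3]{S07} for the last term of the sum
above. In those papers the products are used together with Theorem~\ref{main} to
obtain further congruences. Here we regard the quotient as a single power series
in the summation index, and this proves the theorem itself.
\end{remark}

\begin{example}
Let $p=\alpha=2$, $n=10$ and $r=1$, so that $a=1$ and $m=2$. The sum in
\eqref{bound} is $-(10f(0)+252f(1)+10f(2))$, and we have $W(0)=W(4)=1$ and
$W(2)=-63/5$. The number $\binom nap^mm!=80$ has $2$-adic order
$4=\ord_2(5!)+\tau_2(1,1)$. For $f(x)=1$ and $f(x)=x^2$ the sum is $-2^4\cdot17$
and $-2^2\cdot73$ respectively, so the bound is attained in both cases.
\end{example}

The other principal result of \cite{SD} extends Lucas' theorem. It follows quickly
from the same identity.

\begin{theorem}[Sun and Davis; Sun and Wan]\label{lucas}
Let $\alpha,l,n\in\N$ with $\alpha\ge1$, let $r\in\Z$, and let
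$s,t\in\{0,\ldots,p-1\}$. Then
\begin{equation}\label{luc}
\begin{aligned}
&\frac1{\lfloor n/p^{\alpha-1}\rfloor!}
\sum_{k\equiv r\,(\mathrm{mod}\ p^\alpha)}(-1)^{pk}\binom{pn+s}{pk+t}
\Big(\frac{k-r}{p^{\alpha-1}}\Big)^l\\
&\quad\equiv\binom st\frac1{\lfloor n/p^{\alpha-1}\rfloor!}
\sum_{k\equiv r\,(\mathrm{mod}\ p^\alpha)}(-1)^k\binom nk
\Big(\frac{k-r}{p^{\alpha-1}}\Big)^l\pmod p.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
For $\alpha\ge2$ this is \cite[Theorem 1.6]{SD}. The case $\alpha=1$ was
conjectured there and proved by Sun and Wan \cite[Corollary 1.3]{SW}. Pan \cite{P}
gave a $q$-analogue. The argument below covers all $\alpha\ge1$ at once.
\end{remark}

Section 2 contains the whole proof of Theorem~\ref{main}. In Section 3 we deduce
Theorem~\ref{lucas}.

\section{Proof of Theorem 1.1}

Recall that a power series over $\Z_p$ converges at every point of $p\Z_p$, and
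that evaluation at such a point respects sums and products.

\begin{lemma}\label{factor}
Let $\alpha,a,n\in\N$ with $a<p^\alpha$ and $a\le n$. Put
$m=\lfloor(n-a)/p^\alpha\rfloor$ and
\[
W(x)=\prod_{\substack{0\le i\le n\\ p^\alpha\nmid\, i-a}}
\Big(1-\frac{p^{\alpha-1}}{i-a}\,x\Big)^{-1}.
\]
Then $W(x)\in1+x\Z_p[[x]]$, and for $k=a+jp^\alpha$ with $0\le j\le m$ we have
\begin{equation}\label{key}
(-1)^k\binom nk=(-1)^a\binom na\cdot(-1)^j\binom mjW(pj).
\end{equation}
\end{lemma}

\begin{proof}
If $p^\alpha\nmid i-a$, then $p^{\alpha-1}/(i-a)\in\Z_p$. So each factor of $W$ is
a geometric series over $\Z_p$. (For $\alpha=0$ the product is empty.)

Now split the product
\[
(-1)^kk!\,(n-k)!=\prod_{0\le i\le n,\ i\ne k}(i-k)
\]
according to whether $p^\alpha$ divides $i-a$. The indices $i=a+hp^\alpha$, with
$0\le h\le m$ and $h\ne j$, together contribute $p^{\alpha m}(-1)^jj!\,(m-j)!$.
Every other index contributes
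\[
i-k=(i-a)\Big(1-\frac{p^{\alpha-1}}{i-a}\,pj\Big).
\]
Hence
\[
(-1)^kk!\,(n-k)!=C\,\frac{(-1)^jj!\,(m-j)!}{W(pj)},
\]
where $C\ne0$ does not depend on $j$. For $j=0$ this reads
$(-1)^aa!\,(n-a)!=C\,m!$. Dividing the latter equation by the former gives
\eqref{key}.
\end{proof}

\begin{lemma}\label{diff}
If $m\in\N$ and $G(x)\in\Z_p[[x]]$, then
\[
\sum_{j=0}^m(-1)^j\binom mjG(pj)\in p^mm!\,\Z_p.
\]
\end{lemma}

\begin{proof}
Let $S(l,m)$ be the number of partitions of an $l$-set into $m$ nonempty blocks,
so that $S(l,m)=0$ for $l<m$. Counting the surjections from an $l$-set onto an
$m$-set by inclusion--exclusion gives Euler's formula
\begin{equation}\label{euler}
\sum_{j=0}^m(-1)^j\binom mjj^l=(-1)^mm!\,S(l,m)\qquad(l\in\N).
\end{equation}
If $G(x)=\sum_{l\ge0}g_lx^l$, the sum in the lemma therefore equals
$(-1)^mm!\sum_{l\ge m}g_lp^lS(l,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
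Let $\Sigma$ be the sum over $k$ in \eqref{bound}, and let $d=\deg f$. Write
$r=a+cp^\alpha$ with $c\in\Z$ and $0\le a<p^\alpha$. If $a>n$, then $\Sigma=0$.
Otherwise Lemma~\ref{factor} gives
\begin{equation}\label{sum}
\Sigma=(-1)^a\binom na\sum_{j=0}^m(-1)^j\binom mjf(j-c)W(pj).
\end{equation}
The polynomial $p^df(x/p-c)$ has coefficients in $\Z_p$. So Lemma~\ref{diff}
applies to $G(x)=p^df(x/p-c)W(x)$, and we obtain
\begin{equation}\label{div}
p^d\,\Sigma\in\binom nap^mm!\,\Z_p.
\end{equation}

It remains to compute the order of $\binom nap^mm!$. For $i\in\N$, the number
\[
\varepsilon_i=\Big\lfloor\frac n{p^i}\Big\rfloor-\Big\lfloor\frac a{p^i}\Big\rfloor
-\Big\lfloor\frac{n-a}{p^i}\Big\rfloor
\]
is the carry into the $p^i$ place when $a$ and $n-a$ are added in base $p$. By
Legendre's formula and the inequality $a<p^\alpha$,
\[
\ord_p\binom na=\sum_{i\ge0}\varepsilon_i,\qquad
\ord_p(p^mm!)=\sum_{i\ge\alpha}\Big\lfloor\frac{n-a}{p^i}\Big\rfloor
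=\sum_{i\ge\alpha}\Big(\Big\lfloor\frac n{p^i}\Big\rfloor-\varepsilon_i\Big).
\]
Thus \eqref{div} says that
\[
d+\ord_p(\Sigma)\ge\sum_{i\ge\alpha}\Big\lfloor\frac n{p^i}\Big\rfloor
+\sum_{0\le i<\alpha}\varepsilon_i.
\]
The last sum is $0$ if $\alpha\le1$. Otherwise it counts the carries produced by
the lowest $\alpha-1$ digits of $a$ and $n-a$. Since $a\equiv r\pmod{p^\alpha}$,
in either case it equals $\tau_p(\{r\}_{p^{\alpha-1}},\{n-r\}_{p^{\alpha-1}})$.
This proves \eqref{bound}.
\end{proof}

\begin{remark}
Whenever $a\le n$, the bound is attained by $f(x)=\prod_{h=1}^m(x+c-h)$. For this
$f$ only the term $j=0$ survives in \eqref{sum}, and so
$p^d\Sigma=\pm\binom nap^mm!$.
\end{remark}

\begin{remark}
The coefficients of the series $f(x-c)W(px)$ lie in $\Z_p$ and tend to $0$. Hence
\eqref{euler} and \eqref{sum} also give $\Sigma\in\binom nam!\,\Z_p$. As
$\ord_p(m!)=\sum_{i>\alpha}(\lfloor n/p^i\rfloor-\varepsilon_i)$, this means that
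\[
\ord_p(\Sigma)\ge\ord_p\Big(\Big\lfloor\frac n{p^\alpha}\Big\rfloor!\Big)
+\tau_p\big(\{r\}_{p^\alpha},\{n-r\}_{p^\alpha}\big),
\]
which is the degree-independent bound of Davis and Sun \cite[Theorem 5.1]{DS}.
\end{remark}

\section{Proof of Theorem 1.2}

\begin{proof}[Proof of Theorem~\ref{lucas}]
Let $L$ be the left side of \eqref{luc}. For $h\in\N$ put
\[
A_h=\frac1{\lfloor n/p^{\alpha-1}\rfloor!}
\sum_{k\equiv r\,(\mathrm{mod}\ p^\alpha)}(-1)^k\binom nk\,k^h
\Big(\frac{k-r}{p^{\alpha-1}}\Big)^l.
\]
If $y=(k-r)/p^{\alpha-1}$, then $k^hy^l=(r+p^{\alpha-1}y)^hy^l$ is an integral
combination of the powers $y^d=p^d((k-r)/p^\alpha)^d$. So $A_h\in\Z_p$ by
Theorem~\ref{main}. We must show that $L\equiv\binom stA_0\pmod p$.

\smallskip
\emph{Case 1: $t\le s$.} Apply Lemma~\ref{factor} with $(\alpha,n,a)$ replaced by
$(1,pn+s,t)$. Then $m=n$, and there are $w_0=1,w_1,w_2,\ldots\in\Z_p$ such that
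\[
(-1)^{pk}\binom{pn+s}{pk+t}
=\binom{pn+s}t(-1)^k\binom nk\sum_{h\ge0}w_h(pk)^h\qquad(0\le k\le n).
\]
No other $k$ contributes to $L$ or to $A_h$. Therefore
\begin{equation}\label{expand}
L=\binom{pn+s}t\sum_{h\ge0}w_hp^hA_h.
\end{equation}
Since $p\nmid t!$, we have $\binom{pn+s}t\equiv\binom st\pmod p$, and \eqref{luc}
follows.

\smallskip
\emph{Case 2: $t>s$.} Here $\binom st=0$. Put $n'=pn+s$ and $r'=pr+t$. The
substitution $k'=pk+t$ gives
\[
L=\frac{(-1)^tp^l}{\lfloor n'/p^\alpha\rfloor!}
\sum_{k'\equiv r'\,(\mathrm{mod}\ p^{\alpha+1})}(-1)^{k'}\binom{n'}{k'}
\Big(\frac{k'-r'}{p^{\alpha+1}}\Big)^l.
\]
By Theorem~\ref{main},
$\ord_p(L)\ge\tau_p(\{r'\}_{p^\alpha},\{n'-r'\}_{p^\alpha})$. The units digits of
these two residues are $t$ and $p+s-t$, and adding them produces a carry. Hence
$L\equiv0\pmod p$.
\end{proof}

\begin{remark}
Let $p$ be odd and $s=t=0$. Then $\sum_hw_hx^h=\prod_i(1-x/i)^{-1}$, where
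$0<i<pn$ and $p\nmid i$. With $H_e=\sum_ii^{-e}$, we have $w_1=H_1$ and
$2w_2=H_1^2+H_2$. Pairing $i$ with $pn-i$ gives $2H_1\equiv-pnH_2\pmod{p^2}$.
Also $H_2\equiv n\sum_{u=1}^{p-1}u^2\equiv0\pmod p$ if $p>3$. So \eqref{expand}
shows that \eqref{luc} then holds modulo $p^2$ for $p=3$, and modulo $p^3$ for
$p>3$. This is \cite[Conjecture 1.1]{SD}, first proved by Sun
\cite[Theorem 1.3]{S07}.
\end{remark}

\end{document}
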